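\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}

\title{Products of sines and cyclic symmetry in the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karp proved that the cyclic shift fixes $\binom{n}{k}$ points of $\Gr_{k,n}(\C)$, of which exactly one is totally nonnegative. We give a short proof. Both the existence and the uniqueness of the nonnegative point are read off from a single observation, obtained by multiplying out a product of sines. The argument needs no theory of total positivity or symmetric functions, and no determinantal identity beyond the definition of the determinant.
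\end{abstract}

\maketitle

\section{Introduction}\label{sec_introduction}

\noindent Fix integers $1\le k\le n$, and number the coordinates of $\C^n$ from $0$ to $n-1$. A point $V$ of the \emph{Grassmannian} $\Gr_{k,n}(\C)$ is a $k$-dimensional subspace of $\C^n$. If we write a basis of $V$ as the rows of a matrix, then the maximal minors $\Delta_I(V)$, one for each $k$-subset $I$ of the columns, are its \emph{Pl\"ucker coordinates}. A change of basis multiplies them all by the same nonzero number. When some basis makes them all nonnegative (respectively, positive), $V$ is said to be \emph{totally nonnegative} (respectively, \emph{totally positive}).

The \emph{cyclic shift} is the invertible linear map
$$
\sigma(v_0,\dots,v_{n-1}) := (v_1,\dots,v_{n-1},(-1)^{k-1}v_0).
$$
Since it permutes the $k$-dimensional subspaces of $\C^n$, it acts on $\Gr_{k,n}(\C)$. To describe the fixed points, let $R$ be the set of $n$th roots of $(-1)^{k-1}$. With $\zeta := e^{i\pi/n}$, these are the numbers $\zeta^m$ with $-n<m\le n$ and $m\equiv k-1 \pmod 2$. The $k$ of them nearest to $1$ form the set
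$$
S_0 := \{\zeta^{-(k-1)},\zeta^{-(k-3)},\dots,\zeta^{k-3},\zeta^{k-1}\}.
$$
For a finite set $S\subseteq\C$, let $V_S$ be the span of the vectors $(1,z,\dots,z^{n-1})$ with $z\in S$.

\begin{thm}[Karp {\cite[Theorem 1.1]{Kar19}}]\label{main}
The fixed points of $\sigma$ in $\Gr_{k,n}(\C)$ are the subspaces $V_S$, where $S$ runs over the $k$-subsets of $R$. They are distinct, so there are $\binom{n}{k}$ of them. The point $V_0:=V_{S_0}$ is totally nonnegative, and no other fixed point is.
\end{thm}

The list of fixed points comes from diagonalizing $\sigma$, so the substance of the theorem is its last sentence. The three earlier proofs that we know each treat the two halves of that sentence with separate tools. First they evaluate the minors of $V_0$, obtaining
\begin{align}\label{sine_formula}
\Delta_I(V_0)=\prod_{1\le r<s\le k}\sin\frac{(j_s-j_r)\pi}{n}\qquad\text{for } I=\{j_1<\dots<j_k\}.
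\end{align}
Then they exclude the other fixed points, using a theorem on sign variation \cite{Kar19}, orthogonality relations for Schur polynomials \cite{Rie01}, or the Cauchy--Binet identity \cite{GKL22}.

We start instead from the product in \eqref{sine_formula}, without assuming that it is a determinant. Each variable occurs in $k-1$ of its factors, so only frequencies from $S_0$ can appear when it is multiplied out (Lemma~\ref{expansion}). This one fact does both jobs. Antisymmetrizing the expansion shows that $V_0$ is totally positive, and summing it against the minors of any other fixed point gives zero. The idea of excluding a point by pairing it with a positive vector is due to Rietsch \cite{Rie01}, and was also used by Galashin, Karp, and Lam \cite{GKL22}. Our contribution is to obtain both halves directly from the expansion, which removes the determinantal identities on which those proofs rest.

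\begin{eg}
For $k=2$ and $n=4$, the product is the single factor
$$
\sin\frac{(j_2-j_1)\pi}{4}=\frac{\zeta^{-j_1}\zeta^{j_2}-\zeta^{j_1}\zeta^{-j_2}}{2i},
$$
and we see the frequencies $S_0=\{\zeta^{-1},\zeta\}$. On the pairs $01,02,03,12,13,23$, its values are proportional to $(1,\sqrt2,1,1,\sqrt2,1)$. The fixed point $V_{\{\zeta^{-3},\zeta^3\}}$ has Pl\"ucker coordinates $(1,-\sqrt2,1,1,-\sqrt2,1)$, and the two vectors pair to $1-2+1+1-2+1=0$.
\end{eg}

Section~\ref{sec_proof} contains the whole proof of Theorem~\ref{main}. In Section~\ref{sec_deformed} we deduce the version of the theorem with a parameter, and in Section~\ref{sec_related} we compare our argument with the earlier ones.

\section{Fixed points and the product of sines}\label{sec_proof}

\noindent In this section we regard Pl\"ucker coordinates as functions of $k$ column indices, taken in any order.

\begin{defn}
For $j=(j_1,\dots,j_k)\in\{0,\dots,n-1\}^k$ and a $k$-subset $S=\{z_1,\dots,z_k\}$ of $R$, listed in some fixed order, put
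$$
D_S(j):=\det\bigl(z_r^{j_s}\bigr)_{1\le r,s\le k}
\qquad\text{and}\qquad
F(j):=\prod_{1\le r<s\le k}\sin\frac{(j_s-j_r)\pi}{n}.
$$
\end{defn}

Both functions are \emph{alternating}: they change sign when two entries of $j$ are exchanged. (For $F$, exchanging adjacent entries negates one factor and permutes the rest.) On increasing tuples $j_1<\dots<j_k$, the values of $D_S$ are the Pl\"ucker coordinates of $V_S$, and the values of $F$ are positive, since every angle lies in $(0,\pi)$.

\begin{lem}\label{expansion}
There are constants $c_w\in\C$, indexed by $w=(w_1,\dots,w_k)\in S_0^k$, such that
\begin{align}\label{expansion_equation}
F(j)=\sum_{w\in S_0^k}c_w\,w_1^{j_1}\cdots w_k^{j_k}\qquad\text{for all } j.
\end{align}
\end{lem}

\begin{proof}
Write each factor of $F$ as $(\zeta^{j_s}\zeta^{-j_r}-\zeta^{-j_s}\zeta^{j_r})/2i$ and multiply out. The variable $j_r$ occurs in $k-1$ factors, so it enters each term as $(\zeta^m)^{j_r}$, where $m$ is a sum of $k-1$ numbers $\pm1$. For every such $m$ we have $\zeta^m\in S_0$.
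\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each of the $n$ numbers $z\in R$, the map $\sigma$ multiplies the vector $(1,z,\dots,z^{n-1})$ by $z$. As the eigenvalues are distinct, these vectors form a basis of $\C^n$, and the invariant subspaces are the spans of the subsets of this basis. This proves the first two sentences of the theorem.

\emph{Existence.} Permute the entries of $j$ in \eqref{expansion_equation} in all $k!$ ways, and add the results with the signs of the permutations. Since $F$ is alternating, we get
$$
k!\,F(j)=\sum_{w\in S_0^k}c_w\det\bigl(w_r^{j_s}\bigr)_{1\le r,s\le k}.
$$
If $w$ has a repeated entry, its determinant is zero. Otherwise $w$ lists all of $S_0$, and its determinant is the function $\pm D_{S_0}$. Hence $F$ is a constant multiple of $D_{S_0}$, and the constant is nonzero because $F$ is. So \eqref{sine_formula} holds, and $V_0$ is totally positive.

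\emph{Uniqueness.} Let $S\neq S_0$ be a $k$-subset of $R$, and choose $z\in S\setminus S_0$. For each $u\in S_0$ we have $(uz)^n=1$, and $uz\neq1$ because $u^{-1}\in S_0$. Thus $\sum_{a=0}^{n-1}(uz)^a=0$. Now expand $F$ by \eqref{expansion_equation}, and $D_S$ by the definition of the determinant. Each term of $D_S(j)$ contains $z^{j_s}$ for some $s$. Its product with a term of $F(j)$ depends on $j_s$ only through the factor $(w_sz)^{j_s}$, and so vanishes when summed over $j_s$. Therefore
\begin{align}\label{zero_sum}
\sum_{j\in\{0,\dots,n-1\}^k}F(j)D_S(j)=0.
\end{align}
The summand is unchanged by permuting the entries of $j$, and is zero if two of them agree. So the sum over increasing tuples alone is also zero. This is a linear relation with positive coefficients among the Pl\"ucker coordinates of $V_S$. Since they are not all zero, no rescaling can make them all nonnegative.
\end{proof}

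\begin{rmk}
The description of $V_0$ by moment curves in \cite{Kar19} is a change of basis. Fix $\theta\in\mathbb{R}$, and put $\theta_a:=\theta+2\pi a/n$ for $0\le a\le n-1$. The vector $(e^{\pm im\theta_a/2})_a$ is a nonzero multiple of $(\zeta^{\pm ma})_a$. Hence $V_0$ is spanned by the vectors $(\cos(m\theta_a/2))_a$ and $(\sin(m\theta_a/2))_a$, where $m\ge0$ runs over $k-1,k-3,\dots$. After the zero vector arising from $m=0$ is discarded, the matrix with these rows has as its columns $n$ equally spaced points of the trigonometric moment curve (for odd $k$, with an extra coordinate $1$) or of the symmetric moment curve (for even $k$).
\end{rmk}

\section{The deformed cyclic shift}\label{sec_deformed}

\noindent The applications to quantum cohomology in \cite[Section 3]{Kar19} use the maps
$$
\sigma_t(v_0,\dots,v_{n-1}) := (v_1,\dots,v_{n-1},(-1)^{k-1}tv_0)\qquad (t\in\C^\times).
$$
We show that their fixed points can also be handled without sign variation.

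\begin{cor}[Karp {\cite[Theorem 3.3]{Kar19}}; cf.\ Rietsch {\cite[Theorem 8.4]{Rie01}}]
Suppose that $k<n$. The fixed points of $\sigma_t$ in $\Gr_{k,n}(\C)$ are the $\binom nk$ subspaces $V_S$, where $S$ is a set of $k$ distinct $n$th roots of $(-1)^{k-1}t$. Such a point is totally nonnegative exactly when $t>0$ and $S=t^{1/n}S_0$.
\end{cor}

\begin{proof}
The fixed points are found by diagonalizing, as before. If $t>0$, then multiplying coordinate $a$ by $t^{-a/n}$ for every $a$ takes $V_S$ to $V_{t^{-1/n}S}$ and multiplies each Pl\"ucker coordinate by a positive number, so Theorem~\ref{main} applies.

It remains to show that $t>0$ whenever $V_S$ is totally nonnegative. Define $D_S(j)$ by the same determinant for all $j\in\mathbb{Z}^k$, and let $p$ be the product of the elements of $S$. Adding $1$ to every entry of $j$ multiplies $D_S(j)$ by $p$. The Vandermonde determinant $d:=D_S(0,\dots,k-1)$ is nonzero, and
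$$
D_S(1,\dots,k)=pd,\qquad t\,D_S(0,n-k+1,\dots,n-1)=D_S(n-k+1,\dots,n)=p^{n-k+1}d.
$$
(In the second identity we used $z^n=(-1)^{k-1}t$ and moved one column past $k-1$ others.) So $p$ and $p^{n-k+1}/t$ are nonzero ratios of Pl\"ucker coordinates of $V_S$. Both must be positive, and hence so is $t$.
\end{proof}

\section{Related work}\label{sec_related}

\subsection{Sign variation}
Karp obtains \eqref{sine_formula} from a trigonometric determinant of Scott \cite{Sco79}, which he reduces to Vandermonde's \cite[Lemma 2.3 and Proposition 2.5]{Kar19}. For uniqueness he invokes the theorem of Gantmakher and Krein \cite[Theorem V.3]{GK50} that a real vector in a totally nonnegative $k$-dimensional subspace has fewer than $k$ sign changes. Counting the sign changes of a sampled cosine then bounds the arguments of the elements of $S$ \cite[Lemma 2.6]{Kar19}.

\subsection{Schur polynomials}
Rietsch \cite[Theorem 8.4]{Rie01} had earlier proved an equivalent positivity statement for Schur polynomials evaluated on $S$. She uses a product formula for their values on $S_0$, together with orthogonality relations \cite[Proposition 4.3]{Rie01} derived from the dual Cauchy and Jacobi--Trudi identities. Once it is known that $F$ gives the minors of $V_0$, equation \eqref{zero_sum} is a case of her relations.

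\subsection{A chart containing the totally nonnegative Grassmannian}
The shortest earlier route to Theorem~\ref{main} that we know, and the one closest to ours, can be extracted from the work of Galashin, Karp, and Lam. They show that $V_0$ is totally positive by Scott's method \cite[Lemma 3.1]{GKL22}. They then feed this into the Cauchy--Binet identity to prove that every totally nonnegative subspace meets $V_0^\perp$ trivially \cite[Proposition 3.4]{GKL22}. As the eigenvectors of $\sigma$ are orthogonal, this excludes every $V_S$ with $S\neq S_0$. (A second route, through the flow $\exp(t\sigma)$, is noted in \cite[Section 4.8]{Kar19}.)

The sum in \eqref{zero_sum} corresponds to their Cauchy--Binet sum. However, we do not need to recognize it as a determinant, nor to know beforehand that $F$ has anything to do with $V_0$. The evaluation of the minors and the Cauchy--Binet identity are thus replaced together by Lemma~\ref{expansion}.

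\subsection{Alternating polynomials}
Our existence step is the classical argument that an alternating polynomial of least possible degree is a multiple of the basic alternant; see \cite[Section I.3]{Mac95}. What shortens the proof is that the degree count behind this argument already gives uniqueness as well.

\end{document}
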